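\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pl}{\parallel}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
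\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\rIm}{Im}

\title{Einstein's Photoelectric Equation\\ for Interacting Solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Einstein's photoelectric equation as an exact identity for an infinitely extended solid of interacting electrons, coupled to the quantized Maxwell field. No parameter has to be small, and there is no infrared cutoff.

Assuming that the energy is bounded below and that electrons and light move freely above some plane, we show that the support of the photoelectron spectrum shifts rigidly with the frequency. Hence a solid that emits at all has a threshold $\Delta E$, emits at every frequency above it, and has stopping potential exactly $h\nu-\Delta E$. For a metal with arbitrary interactions that emits through a tunnelling surface of finite area, we prove that emission does occur and that $\Delta E$ is the distance from the Fermi level to the vacuum level. For weak light, the ejected charge is proportional to the intensity, and the charge beyond Einstein's edge is of second order in it.
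\end{abstract}

\section{Introduction}

Light that falls on a metal sets electrons free. Lenard \cite[1902]{Lenard} found that the speed of the fastest electrons does not depend on the brightness of the light. Einstein \cite[1905]{Einstein} predicted, and Millikan \cite[1916]{Millikan} confirmed, that their kinetic energy is
\begin{equation}\label{einstein}
T_{max}\ =\ h\nu\;-\;\Delta E ,
\end{equation}
where $\nu$ is the frequency and $\Delta E$ is a constant of the material. Nothing is emitted if
\begin{equation}\label{threshold}
h\nu\ <\ \Delta E .
\end{equation}

Bach, Klopp, and Zenk \cite{BKZ} set the goal of deriving these statements from quantum mechanics and quantum field theory. They proved them, to leading order in the coupling constant, for an atom with one bound state, and they stressed how far that model is from a metal. The present paper treats the metal.

An upper bound on $T_{max}$ follows from conservation of energy. The difficulty lies in the equality. It asserts that, at every frequency above threshold, a photon can eject an electron and leave the solid arbitrarily close to the same lowest energy. For an interacting metal at zero temperature no convergent expansion of the corresponding amplitude is known. Our derivation has the following features.
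\begin{itemize}
\item \emph{The interior of the solid is arbitrary.} It may consist of continuum electrons with Coulomb interaction, minimally coupled to the field, or of a Hubbard model of any strength. All estimates are uniform in the size of the sample, and the results hold in every thermodynamic limit.
\item \emph{The equation is exact.} It holds at a fixed value of the charge, for photon wave packets with any spectral shape, and it has no error term.
\item \emph{The linear law needs no model of the surface.} It follows from causality and positivity of the energy (Theorem~\ref{thm-1}). A model of the surface is used only to prove that $\Delta E$ is finite and to compute it (Theorem~\ref{thm-2}).
\item \emph{Many photons are included.} Electrons beyond the edge (\ref{einstein}) need at least two photons, and their number is of higher order in the intensity (Theorem~\ref{thm-3}).
\end{itemize}

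The model is defined in Sect.~\ref{sec-model}. The results are stated, and compared with earlier work, in Sect.~\ref{sec-results}. They are proved in Sect.~\ref{sec-II} on the basis of estimates derived in Sect.~\ref{sec-III}. Appendix~\ref{app-A} verifies the hypotheses for Coulomb and Hubbard systems. Appendix~\ref{app-B} shows that a solid in contact with an ideal wire is metallic in the sense we need.

\subsection{Mathematical Model of the Solid and the Light}\label{sec-model}

We set $\hbar$, the speed of light, and the electron mass equal to one, so that $h\nu$ becomes the circular frequency $\om$. Vectors in $\RR^3$ are written $x=(x_\pl,x_3)$. The solid lies below, and the light comes from above.

\subsubsection{Photons}

Let $\cF$ be the bosonic Fock space over the transverse functions in $L^2(\RR^3;\CC^3)$, and let $H_f=d\Gamma(|k|)$. The vector potential and its conjugate field are
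\[
A(x)=(2\pi)^{-3/2}\int\big(e^{ik\cdot x}a(k)+e^{-ik\cdot x}a^*(k)\big)\frac{d^3k}{\sqrt{2|k|}},
\qquad \Pi(x)=i[H_f,A(x)] .
\]
For Schwartz vector fields $u,v$ we write $A(v)=\int A\cdot v$, $\Pi(u)=\int\Pi\cdot u$, and
\[
\Phi(u,v)\ :=\ \Pi(u)-A(v).
\]
These operators are bounded relative to $H_f^{1/2}$. If $\operatorname{div}u=0$, then
\begin{equation}\label{ccr}
[A(v),\Pi(u)]=i\int v\cdot u ,\qquad i[H_f,\Phi(u,v)]=A(\Delta u)-\Pi(v).
\end{equation}
For real $u,v$, the unitary $e^{i\Phi(u,v)}$ translates $A$ by $u$.

Let $K$ be a semibounded selfadjoint operator on the tensor product of some Hilbert space with $\cF$, and let $\cQ(K)$ be its form domain. We say that $K$ \emph{couples to light only below height $L$} if $\cQ(K)\subseteq\cQ(H_f)$, and if $e^{i\Phi(u,v)}$ leaves both $\cQ(K)$ and the form $K-H_f$ invariant whenever $u,v$ are real, $\operatorname{div}u=0$, and $\supp u\subseteq\{x_3>L\}$. In words, the interaction involves only the vector potential in the region $x_3\le L$.

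\subsubsection{The Solid}

A solid is a sequence of finite samples, labelled by $n=1,2,\dots$. Sample $n$ has a Hilbert space $\cH_n=\cH_n^{m}\otimes\cF$ and a grand canonical Hamiltonian $K_n$, normalized by $\inf\sigma(K_n)=0$. The chemical potential $\mu<0$ is measured from the vacuum level. A free electron therefore has grand canonical energy
\[
\eps(p)\ :=\ \tfrac12p^2-\mu\ \ge\ |\mu| .
\]
We suppress the index $n$ and write $\alpha_t(X)=e^{itK}Xe^{-itK}$.

\begin{hypothesis}\label{H1}
There is a height $L$, independent of $n$, with the following properties.
\begin{itemize}
\item[(a)] The matter space $\cH^m$ carries annihilation operators $\psi(\eta)$, antilinear in $\eta\in L^2(\{x_3>L\})$, which obey the canonical anticommutation relations. If $\eta\in H^2(\RR^3)$ is supported in $\{x_3>L\}$, then $\psi(\eta)$ preserves the domain of $K$, and $[K,\psi(\eta)]=-\psi(\eps\eta)$.
\item[(b)] $K$ couples to light only below height $L$.
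\end{itemize}
\end{hypothesis}

The plane $x_3=L$ may be as far from the matter as one likes. Like the spatial decay of the coupling in \cite{BKZ}, this hypothesis is an idealization: above the plane, the electron feels neither its image charge nor the radiation field.

\subsubsection{Tunnelling Surfaces}

To compute the work function we describe the surface by a tunnelling Hamiltonian \cite{Bardeen}, with the light entering through Peierls phases. Let $\cH^m$ be the graded tensor product of the fermionic Fock space over $L^2(\{x_3>0\})$, with field $\psi$, and a graded Hilbert space $\cH^s$ for the interior. Let $\eps_D$ denote $\eps$ with Dirichlet conditions at $x_3=0$.

\begin{hypothesis}\label{H2}
The Hamiltonian is
\begin{equation}\label{tunnel}
K=d\Gamma(\eps_D)+K^s+W,\qquad
W=\sum_{y\in\ell\ZZ^2}\Big\{\big(\psi^*(w_y)\,c_y+B_y\big)\,e^{igA_y}+\mathrm{h.c.}\Big\},
\end{equation}
where $g\neq0$, $\ell>0$, $0<d\le L$, $C_0$, $\rho$, and $w$ do not depend on $n$, and:
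\begin{itemize}
\item[(a)] $K^s$ is an even operator on $\cH^s\otimes\cF$ that couples to light only below height $-2d$.
\item[(b)] The operators $c_y$ (odd) and $B_y$ (even) act on $\cH^s$ and have norm at most $C_0$. In each sample only finitely many of them are nonzero.
\item[(c)] $A_y=(\rho*A_3)(y,0)$, where $\rho\in C_0^\infty(\{|x|<d\})$ is radial, $\rho\geq0$, and $\int\rho=1$.
\item[(d)] $w_y(x)=w(x_\pl-y,x_3)$, where $w\in L^2$ is supported in $0\le x_3\le L$. The function $\tilde w(p):=\hat w(p_\pl,p_3)-\hat w(p_\pl,-p_3)$ is smooth and has no zeros on $\{p_3>0\}$.
\end{itemize}
\end{hypothesis}

Hypothesis~\ref{H2} implies Hypothesis~\ref{H1}. An admissible orbital is $w=e^{-x_\pl^2}(L-x_3)\one_{[0,L]}(x_3)$. The operator $c_y$ removes an electron from the solid at the surface site $y$, and it includes the tunnelling amplitude. The terms $B_y$ may vanish. They make room for a second spin direction and for electrical contacts. We put
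\[
J_y:=c_y\,e^{igA_y},\qquad
j_y:=ig\big(\psi^*(w_y)c_y+B_y\big)e^{igA_y}+\mathrm{h.c.}
\]
We say that the \emph{emitting area is finite} if $c_y=0$ outside a finite set that does not depend on $n$. The solid behind this area may still be infinite.

\subsubsection{Ground States and the Thermodynamic Limit}

We do not assume that $K_n$ has an eigenvalue. Instead we choose any unit vector
\[
\Om=\Om_n\ \in\ \operatorname{Ran}\one_{[0,1/n]}(K_n).
\]
We fix a free ultrafilter on the integers and write $\Lim$ for the limit $n\to\infty$ along it. It agrees with the ordinary limit whenever that exists. Different choices may select different phases of the solid, and the results hold for all of them. A single finite sample corresponds to a constant sequence $K_n$.

We write $\Psi\approx\Psi'$ if $\Lim\|\Psi_n-\Psi_n'\|=0$. Constants $C$ are independent of $n$, and identities are asserted for all large $n$.

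\subsection{Main Results and Discussion}\label{sec-results}

\subsubsection{Charge Carried Away from the Solid}

For $\hat\eta\in C_0^\infty(\{\pm p_3>0\})$, and for transverse $f\in C_0^\infty(\{k_3<0\};\CC^3)$, define
\begin{equation}\label{asym}
\psi_\pm(\eta):=\lim_{t\to\pm\infty}\alpha_t\big(\psi(\one_{\{x_3>L\}}e^{-it\eps}\eta)\big),
\qquad
a_-^\#(f):=\lim_{t\to-\infty}\alpha_t\big(a^\#(e^{-it|k|}f)\big).
\end{equation}
We show in Sect.~\ref{sec-III} that these limits exist. The convergence is uniform in the sample, once the vanishing tail of the wave packet inside the solid is cut off. Thus the order of the limits in $t$ and $n$ does not matter. The operators $\psi_\pm$ extend by continuity to $\hat\eta\in L^2(\{\pm p_3>0\})$.

For a state $\Psi=(\Psi_n)$ and a measurable set $\cT\subseteq\{p_3>0\}$, the \emph{ejected charge} is
\[
Q_\cT(\Psi)\ :=\ \sum_j\Lim\|\psi_+(\eta_j)\Psi\|^2 ,
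\]
where $(\hat\eta_j)$ is an orthonormal basis of $L^2(\cT)$. It is the trace over $L^2(\cT)$ of the one-particle density matrix of the outgoing electrons, and hence a measure in $\cT$. We define
\[
T_{max}:=\sup\tfrac12p^2,\qquad T_{stop}:=\sup\tfrac12p_3^2 ,
\]
with $p$ ranging over the support of this measure. The number $T_{stop}$ is the stopping potential for a plane collector parallel to the surface.

The \emph{emission spectrum} $\cS(\Psi)\subseteq\RR\times\{p_3>0\}$ also records the energy $E$ left behind. By definition, $(E,p)\notin\cS(\Psi)$ if there are neighborhoods $I$ of $E$ and $U$ of $p$ such that
\begin{equation}\label{dark}
\chi(K)\,\psi_+(\eta)\,\Psi\ \approx\ 0
\qquad\text{for all }\chi\in C_0^\infty(I),\ \hat\eta\in C_0^\infty(U).
\end{equation}

\subsubsection{The Incident Light}

A photon wave function $f$ corresponds to the classical wave
\begin{equation}\label{wave}
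u(t,x)=(2\pi)^{-3/2}\int e^{ik\cdot x-it|k|}f(k)\frac{d^3k}{\sqrt{2|k|}} .
\end{equation}
We keep the geometry of the beam fixed and vary its color. Fix $k_0>0$ and functions $\beta,\beta'$ on $\RR^2$ with $\hat\beta,\hat\beta'\in C_0^\infty(\{0<|k_\pl|<k_0\})$. With $\kappa=\sqrt{\om^2-k_\pl^2}$, put
\begin{equation}\label{beam}
u_\om(x):=\int e^{ik_\pl\cdot x_\pl-i\kappa x_3}
\Big\{\hat\beta(k_\pl)\Big(\frac{\kappa\,k_\pl}{k_\pl^2},\,1\Big)+\hat\beta'(k_\pl)\,(k_\pl^\perp,0)\Big\}\frac{d^2k_\pl}{2\pi},
\end{equation}
where $k_\pl^\perp$ is $k_\pl$ rotated by a right angle. The two terms are the two polarizations, and $\beta$ is the normal component of $u_\om$ on the plane $x_3=0$.

For a spectral shape $0\neq\vphi\in C_0^\infty((k_0,\infty))$, the wave $\int\vphi(\om)e^{-i\om t}u_\om\,d\om$ has the form (\ref{wave}) with some $f=f_\vphi$. The incoming one-photon state and its highest frequency are
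\[
\Psi_\vphi:=a_-^*(f_\vphi)\,\Om,\qquad \om_+:=\max\supp\vphi .
\]
For nearly monochromatic light, $\om_+$ is the photon energy $h\nu$.

\subsubsection{The Photoelectric Effect}

Our main result applies to an arbitrary solid.

\begin{theorem}\label{thm-1}
Assume Hypothesis~\ref{H1} and fix the geometry of the beam. There is a closed set $\Sigma\subseteq[0,\infty)\times\RR^2$, independent of $\vphi$, such that for every $\vphi$
\begin{equation}\label{rigid}
\cS(\Psi_\vphi)=\big\{(E,p)\ \big|\ p_3>0,\ \ (E,p_\pl)\in\Sigma,\ \ E+\eps(p)\in\supp\vphi\big\}.
\end{equation}
Define the work function by
\[
\Delta E:=\min\big\{E+\tfrac12p_\pl^2-\mu\ \big|\ (E,p_\pl)\in\Sigma\big\}\ \geq\ |\mu| ,
\]
and let $\Delta E=\infty$ if $\Sigma$ is empty.
\begin{itemize}
\item[(i)] If $\om_+\le\Delta E$, then no charge is ejected.
\item[(ii)] If $\om_+>\Delta E$, then the ejected charge is strictly positive, $T_{max}\le\om_+-|\mu|$, and
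\[
T_{stop}\ =\ \om_+-\Delta E .
\]
\end{itemize}
\end{theorem}

In particular, a solid that emits at one frequency obeys Einstein's equation for the stopping potential at all frequencies. Identity (\ref{rigid}) is the principle on which photoelectron spectroscopy rests. A binding energy and parallel momentum that are seen in one band of frequencies are seen in every band in which the kinematics allows them.

\subsubsection{The Work Function of a Metal}

Under Hypothesis~\ref{H2}, the \emph{density of occupied states} at the site $y$ is the measure $\sigma_y$ on $[0,\infty)$ defined by
\[
\int|\chi|^2\,d\sigma_y\ =\ \Lim\|\chi(K)J_y\,\Om\|^2,\qquad\chi\in C_0^\infty(\RR).
\]
The variable is the energy below the Fermi level. We call the solid \emph{metallic at $y$} if $0\in\supp\sigma_y$, that is, if occupied states reach up to the Fermi level. This is a property of the equilibrium state and does not refer to scattering.

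\begin{theorem}\label{thm-2}
Assume Hypothesis~\ref{H2}, and let $y\in\ell\ZZ^2$ be a site with $\beta(y)\ne0$.
\begin{itemize}
\item[(i)] $\Sigma$ is periodic in $p_\pl$ with period lattice $(2\pi/\ell)\ZZ^2$. For every $E\in\supp\sigma_y$ there is a $p_\pl$ with $(E,p_\pl)\in\Sigma$. In particular, $\Delta E<\infty$ if $\sigma_y\neq0$.
\item[(ii)] If the emitting area is finite, then $\Sigma=\Sigma_0\times\RR^2$ with $\Sigma_0\supseteq\supp\sigma_y$, and $T_{max}=T_{stop}$. If the solid is also metallic at $y$, then $\Delta E=|\mu|$, and
\begin{equation}\label{metal}
T_{max}\ =\ \om_+-|\mu|\qquad\text{whenever }\om_+>|\mu| .
\end{equation}
\item[(iii)] For an arbitrary emitting area, a solid that is metallic at $y$ obeys $T_{max}=\om_+-|\mu|$ whenever $\om_+>|\mu|+\pi^2/\ell^2$.
\end{itemize}
\end{theorem}

The restriction in (iii) has a physical origin. A perfect infinite crystal face conserves parallel momentum, so a state at the Fermi level cannot be emptied until the electron has enough energy to carry its $p_\pl$ \cite{Mahan}.

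By Theorem~\ref{thm-B}, Hubbard models of arbitrary strength with a grounding contact at $y$ are metallic there. For them, with a finite emitting area, (\ref{metal}) holds without any unverified assumption.

Since nothing in Theorem~\ref{thm-2} depends on the interior, there is also a lower bound on the yield near the edge that holds for all interactions at once.

\begin{corollary}\label{cor}
Fix $\mu$, the constants and functions in Hypothesis~\ref{H2}, a finite emitting area, the beam, $\vphi$, and a site $y$ with $\beta(y)\neq0$. Let $m>0$ and $0<E_1<\om_+-|\mu|$. There is a number $q>0$ with the following property. For every sample with these data, and every unit vector $\Om\in\operatorname{Ran}\one_{[0,q]}(K)$ with $\|\one_{[0,E_1]}(K)J_y\Om\|^2\geq m$, the expected number of outgoing electrons in $\Psi_\vphi$ with $\frac12p^2>\om_+-|\mu|-2E_1$ is at least $q$.
\end{corollary}

\subsubsection{Dependence on the Intensity}

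Normalize $f=f_\vphi$ by $\|f\|=1$. The coherent photon cloud with mean photon number $\lambda^2$ is
\[
\Psi_\vphi^\lambda:=e^{-\lambda^2/2}\sum_{N\geq0}\frac{\lambda^N}{N!}\,a_-^*(f)^N\,\Om .
\]

\begin{theorem}\label{thm-3}
Assume Hypothesis~\ref{H1}. For $0<\lambda\le1$ and all $\cT$,
\[
\big|Q_\cT(\Psi_\vphi^\lambda)-\lambda^2Q_\cT(\Psi_\vphi)\big|\ \le\ C\lambda^3 .
\]
If $\frac12p_3^2>\om_+-\Delta E$ on $\cT$, then $Q_\cT(\Psi_\vphi^\lambda)\le C\lambda^4$. If $\frac12p^2>N\om_+-|\mu|$ on $\cT$, then $Q_\cT(\Psi_\vphi^\lambda)\le C_N\lambda^{2N+2}$. The constants depend only on $\om_+/|\mu|$ and $N$.
\end{theorem}

\subsubsection{Comparison with Earlier Results and Methods}

The work \cite{BKZ} was extended by Zenk \cite{Zenk} to an electron with several bound states, and by Griesemer and Zenk \cite{GZ} to one-electron atoms with minimal coupling. These papers compute the ionization probability to leading order in the charge. Costin, Costin, Jauslin, and Lebowitz \cite{CCJL} treat a metal without perturbation theory, for independent electrons in one dimension and a classical field. The physical theory of photoemission from metals goes back to Fowler \cite{Fowler}. Its many-body form \cite{Mahan,Caroli} is based on response theory. We know of no earlier rigorous derivation of (\ref{einstein}) for an interacting solid.

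One might try to derive (\ref{einstein}) from asymptotic completeness. Published results of that kind with quantized fields concern systems with finitely many electrons or levels, under infrared cutoffs, weak coupling, or a priori photon bounds \cite{FGS2,DGK,FS}. For the difficulties that remain with classical periodic light, see \cite{Skibsted}. We do not use completeness, and we never determine what becomes of the hole.

Several of our tools are old. Asymptotic fields and their energy transfer go back to H\o egh-Krohn \cite{HK}, see also \cite{FGS1}. The expression of an amplitude by a retarded commutator is that of \cite{LSZ}, and the passage from causality to analyticity is that of \cite{GGT}. Treating the scatterer as a black box follows \cite{SZ}, and bounding a field by the positivity of a perturbed Hamiltonian follows \cite{GJ}. The new step is to hold the energy left in the solid fixed, continue analytically in the frequency, and use the uniqueness theorem to prove that the amplitude cannot vanish on an interval. At large imaginary frequency the light reaches only the surface, and the amplitude reduces to the density of states.

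We also note what is not proved. We determine the support of the photocurrent but give no formula for its size. In particular, we do not prove Fowler's threshold law. Under Hypothesis~\ref{H1} alone, $\Delta E$ may depend on the geometry of the beam, and $\Delta E=\infty$ cannot be excluded, since the hypothesis admits matter that does not couple to light. Finally, the ejected charge is defined by asymptotic fields, not by the spatial cutoffs used in \cite{BKZ}.

\section{Dispersion Relation and Photoelectric Effect}\label{sec-II}

We begin with a list of the facts that are proved in Sect.~\ref{sec-III}. For real $\gamma\in C_0^\infty(\RR)$, put
\[
\check\gamma(t):=\frac1{2\pi}\int\gamma(E)e^{itE}dE,\qquad X_\gamma:=\int\check\gamma(t)\,\alpha_t(X)\,dt .
\]
By the spectral theorem, for compact sets $I,I'$, the operator $\one_{I'}(K)X_\gamma\one_I(K)$ vanishes if $\gamma=0$ near $I-I'$. It equals $\one_{I'}(K)X\one_I(K)$ if $\gamma=1$ near $I-I'$.

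By Lemmas~\ref{lem-el} and \ref{lem-ph}, the asymptotic fields obey the canonical relations, $\psi_-$ commutes with $a_-^\#$, and
\begin{equation}\label{cov}
\alpha_t(\psi_\pm(\eta))=\psi_\pm(e^{it\eps}\eta),\qquad \alpha_t(a_-^*(f))=a_-^*(e^{it|k|}f).
\end{equation}
Thus $\psi_\pm(\eta)$ lowers the energy by amounts in $\eps(\supp\hat\eta)$, and $a_-^*(f)$ raises it by amounts in $\{|k|:k\in\supp f\}$. In particular,
\begin{equation}\label{vac}
\psi_\pm(\eta)\Om=0,\qquad a_-(f)\Om=0,\qquad \psi_-(\eta)\Psi_\vphi=0 .
\end{equation}
If $|k|\geq\om_->0$ on $\supp f$, we also have
\begin{equation}\label{abound}
\|a_-^\#(f)\one_{[0,E]}(K)\|^2\ \le\ (1+E/\om_-)\,\|f\|^2 .
\end{equation}

We work in two settings at once. In each of them we choose a smooth step function $\theta(x_3)$, and operators $J(\zeta)$ indexed by functions $\zeta$ on $\RR^2$ with $\hat\zeta\in C_0^\infty(\RR^2)$.
\begin{itemize}
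\item[(A)] Under Hypothesis~\ref{H1}, let $\theta=0$ for $x_3\le L+1$ and $\theta=1$ for $x_3\geq L+2$. Put
\[
J(\zeta):=\psi(\zeta\otimes w_0),\qquad w_0(x_3):=e^{x_3}\one_{[L+1,L+2]}(x_3).
\]
In this setting all terms below that contain $g$ or $j_y$ are to be omitted.
\item[(B)] Under Hypothesis~\ref{H2}, let $\theta=0$ for $x_3\le-\frac32d$ and $\theta=1$ for $x_3\geq-d$. Put
\[
J(\zeta):=\sum_y\overline{\zeta(y)}\,J_y .
\]
\end{itemize}
In both settings $\|J(\zeta)\|\le C$. Call a pair $(\gamma,\zeta)$ \emph{admissible} if $E+\mu>\frac12p_\pl^2$ for all $E\in\supp\gamma$ and $p_\pl\in\supp\hat\zeta$. Lemma~\ref{lem-source} provides a smooth function $b$ without zeros on $\{p_3>0\}$ such that, for all admissible pairs,
\begin{equation}\label{source}
J(\zeta)_\gamma=\psi_+(\eta)+\psi_-(\eta'),\qquad
\hat\eta(p)=\gamma(\eps(p))\,\hat\zeta(p_\pl)\,b(p)\quad(p_3>0),
\end{equation}
with some incoming wave function $\eta'$.

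Next, let $u$ be a wave of the form (\ref{wave}). Let $Z=(-\Delta)^{-1}\curl u$, so that $\curl Z=u$. Put
\begin{equation}\label{trunc}
\tilde u:=\curl(\theta Z),\qquad
P(t):=-\int_{-\infty}^t\curl\big([\Delta,\theta]Z(s)\big)\,ds,\qquad
\Phi_t:=\Phi\big(\tilde u(t),\,\partial_t\tilde u(t)-P(t)\big).
\end{equation}
Lemma~\ref{lem-ph} states that
\begin{equation}\label{yf}
i\,a_-^*(f)=\alpha_t(\Phi_t)+\int_{-\infty}^t\alpha_s\Big(\sum_y(\rho*u_3)(s;y,0)\,j_y-\Pi(P(s))\Big)\,ds .
\end{equation}
Finally, Lemma~\ref{lem-Pi} shows that $R=\int_{-\infty}^t\alpha_s(\Pi(P(s)))\,ds$ obeys
\begin{equation}\label{Rbound}
\|R\,\one_{[0,E]}(K)\|+\|\one_{[0,E]}(K)\,R\|\ \le\ C_E\int_{-\infty}^t\big(\|P(s)\|_2+\|\partial_sP(s)\|_2\big)\,ds ,
\end{equation}
for any smooth family $P(s)$ of Schwartz fields that decays rapidly as $s\to-\infty$.

\medskip

Fix $\chi\in C_0^\infty(\RR)$ and $\zeta$, and abbreviate $J=J(\zeta)$. The central object of the proof is the vector
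\begin{equation}\label{calM}
\cM(\vphi)\ :=\ \chi(K)\,\big[J\,,\,i\,a_-^*(f_\vphi)\big]\,\Om .
\end{equation}
It is well defined by (\ref{abound}), since $\chi(K)a_-^*(f)$ is the adjoint of a bounded operator. We first show that $\cM$ is the boundary value of a holomorphic function of the frequency.

\begin{lemma}\label{lem-disp}
There is a holomorphic $\cH$-valued function $M$ on $\{\rIm\om>0\}$, locally bounded uniformly in $n$, with the following properties.
\begin{itemize}
\item[(i)] $\|M(\om+i\delta)\|\le C/\delta$ for $0<\delta\le1$ and $\om$ in compact subsets of $(k_0,\infty)$.
\item[(ii)] For every $\vphi$, we have $\int\vphi(\om)M(\om+i\delta)\,d\om\to\cM(\vphi)$ as $\delta\searrow0$, uniformly in $n$.
\item[(iii)] In setting (B) there are numbers $r_\Lambda\geq1$ such that, for $\Lambda\geq1$,
\[
\Big\|r_\Lambda^{-1}M(i\Lambda)+g\,\chi(K)\sum_y\overline{\zeta(y)}\,\beta(y)\,J_y\,\Om\Big\|\ \le\ \frac C\Lambda .
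\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $J_\beta=\sum_y\overline{\zeta(y)}\beta(y)J_y$ and $j_\beta=\sum_y\beta(y)j_y$. Both are bounded uniformly in $n$. For a scalar function $r(s)$ and a family of fields $P(s)$, $s\le0$, define
\[
\cL(r,P):=\chi(K)\Big\{-g\,r(0)\,J_\beta+\int_{-\infty}^0\big[J,\ \alpha_s\big(r(s)j_\beta-\Pi(P(s))\big)\big]\,ds\Big\}\,\Om .
\]
In the commutator with $\Pi$, the time integral of the field stands next to $\Om$ or next to $\chi(K)$. Hence (\ref{Rbound}) gives
\begin{equation}\label{Lbound}
\|\cL(r,P)\|\ \le\ C\,|r(0)|+C\int_{-\infty}^0\big(|r|+\|P\|_2+\|\partial_sP\|_2\big)\,ds .
\end{equation}

Let $\hat\rho(\om)=\int\rho(x)\frac{\sin\om|x|}{\om|x|}\,d^3x$. This function is entire. Since $\rho$ is radial, $(\rho*u_{\om,3})(y,0)=\hat\rho(\om)\beta(y)$ for real $\om>k_0$. For the beam with spectral shape $\vphi$ we therefore have $(\rho*u_3)(s;y,0)=r(s)\beta(y)$, where
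\begin{equation}\label{data}
\big(r(s),P(s)\big)=\int\vphi(\om)\,e^{-i\om s}\,\big(\hat\rho(\om),P_\om\big)\,d\om,\qquad
P_\om:=\frac{\curl\big([\Delta,\theta]\curl u_\om\big)}{i\om^3},
\end{equation}
and $P$ is the field in (\ref{trunc}).

In setting (A), $J$ commutes with $\Phi_0$. In setting (B), $\tilde u=u$ for $x_3>-d$, so (\ref{ccr}) gives $[J_y,\Phi_0]=-g\,r(0)\beta(y)J_y$. Inserting (\ref{yf}) with $t=0$ into (\ref{calM}), we obtain in both settings
\[
\cM(\vphi)=\cL(r,P).
\]

Continue $\kappa=\sqrt{\om-|k_\pl|}\sqrt{\om+|k_\pl|}$ to the upper half-plane, using principal branches. The field $P_\om$ is supported in the slab $\supp\theta'$. It is therefore a holomorphic function of $\om$ with values in the Schwartz fields, and it is smooth up to $(k_0,\infty)$. Define
\[
M(\om):=\cL\big(e^{-i\om s}\hat\rho(\om),\ e^{-i\om s}P_\om\big),\qquad\rIm\om>0 .
\]
Since $|e^{-i\om s}|=e^{s\rIm\om}$ and only $s\le0$ occurs, (\ref{Lbound}) yields holomorphy, local boundedness, and (i).

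The integral in (ii) is $\cL$ applied to the data (\ref{data}) with $\om$ replaced by $\om+i\delta$ everywhere except in $\vphi$. After two integrations by parts in $\om$, these data and their $s$-derivatives are bounded by $C(1+s^2)^{-1}$, uniformly in $\delta$. They converge pointwise as $\delta\searrow0$. Dominated convergence and (\ref{Lbound}) give (ii).

For (iii), put $r_\Lambda=\hat\rho(i\Lambda)$. Then $r_\Lambda\geq1$, because $\sinh t\geq t$ and $\rho\geq0$. The term containing $j_\beta$ is at most $Cr_\Lambda/\Lambda$. At $\om=i\Lambda$ we have $\kappa=i(\Lambda^2+k_\pl^2)^{1/2}$, and in setting (B) the slab lies in $\{x_3\le-d\}$. Hence $\|P_{i\Lambda}\|_2\le C\Lambda^3e^{-d\Lambda}$, and (\ref{Rbound}) bounds the term containing $\Pi$ by $C\Lambda^3e^{-d\Lambda}$.
\end{proof}

The following consequence is what connects different frequencies.

\begin{lemma}\label{lem-unique}
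Let $I'\subseteq(k_0,\infty)$ be a nonempty open interval. The following are equivalent:
\begin{itemize}
\item[(a)] $\cM(\vphi)\approx0$ for all $\vphi\in C_0^\infty(I')$;
\item[(b)] $M(\om)\approx0$ for all $\om$ with $\rIm\om>0$;
\item[(c)] $\cM(\vphi)\approx0$ for all $\vphi\in C_0^\infty((k_0,\infty))$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi=(\xi_n)$ be a sequence of unit vectors, and put $F(\om)=\Lim\la\xi,M(\om)\ra$. A locally bounded family of holomorphic functions is equicontinuous. The limit is therefore locally uniform along the ultrafilter, and $F$ is holomorphic. By Lemma~\ref{lem-disp}~(i) and (ii), $F$ grows at most like $1/\rIm\om$ near $(k_0,\infty)$, and its boundary value there is the distribution $\vphi\mapsto\Lim\la\xi,\cM(\vphi)\ra$.

A holomorphic function of this growth whose boundary value vanishes on an interval vanishes identically \cite[Thm.~3.1.15]{Hormander}. So (a) implies $F=0$ for every $\xi$. Given $\om$, choose $\xi_n$ parallel to $M_n(\om)$. This gives (b). If (b) holds, then every $F$ vanishes and so does its boundary value, which gives (c). Clearly (c) implies (a).
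\end{proof}

We now define $\Sigma$. A point $(E,p_\pl)$ lies outside $\Sigma$ if there are neighborhoods $I$ of $E$ and $D$ of $p_\pl$ such that the conditions of Lemma~\ref{lem-unique} hold for all $\chi\in C_0^\infty(I)$ and $\hat\zeta\in C_0^\infty(D)$. The set $\Sigma$ is closed and does not involve $\vphi$. It lies in $[0,\infty)\times\RR^2$ because $K\geq0$. By a partition of unity, the conditions of Lemma~\ref{lem-unique} hold whenever $\supp\chi\times\supp\hat\zeta$ is disjoint from $\Sigma$.

\begin{lemma}\label{lem-support}
In either setting, this set $\Sigma$ satisfies (\ref{rigid}).
\end{lemma}

\begin{proof}
We use twice the following remark. If the functions $t\mapsto\|\Psi_n(t)\|$ are uniformly bounded and equicontinuous, and $\Psi(t)\approx0$ for each $t$, then $\int h(t)\Psi(t)\,dt\approx0$ for every integrable $h$. Let $\vphi_t(\om)=e^{-it\om}\vphi(\om)$, and recall that $\|(e^{itK}-1)\Om\|\le|t|/n$. Fix $(E_0,p^0)$ with $p_3^0>0$, and put $\om_0=E_0+\eps(p^0)$.

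\emph{Step 1: $\cS(\Psi_\vphi)$ is contained in the right side of (\ref{rigid}).}
The vector $\Psi_\vphi$ has energy in $\supp\vphi+[0,1/n]$. If $\om_0\notin\supp\vphi$, the energy transfer of $\psi_+$ gives (\ref{dark}) near $(E_0,p^0)$.

Suppose instead that $(E_0,p_\pl^0)\notin\Sigma$, with neighborhoods $I$ and $D$. Let $\chi\in C_0^\infty(I)$ and $\hat\zeta\in C_0^\infty(D)$, let $(\gamma,\zeta)$ be admissible, and let $\eta$ be as in (\ref{source}). By (\ref{source}) and (\ref{vac}),
\[
\psi_+(\eta)\Psi_\vphi=J_\gamma\Psi_\vphi=[J_\gamma,a_-^*(f_\vphi)]\,\Om .
\]
Using (\ref{cov}) and (\ref{abound}), we get
\begin{align*}
\chi(K)\psi_+(\eta)\Psi_\vphi
&=\int\check\gamma(t)\,e^{itK}\chi(K)\,[J,a_-^*(f_{\vphi_t})]\,e^{-itK}\Om\,dt\\
&\approx-i\int\check\gamma(t)\,e^{itK}\cM(\vphi_t)\,dt\ \approx\ 0 .
\end{align*}
The last step uses Lemma~\ref{lem-unique}~(c) and the remark, with equicontinuity supplied by (\ref{abound}). Since $b$ has no zeros, these $\hat\eta$ span a dense subspace of $L^2(\{p_\pl\in D,\ p_3>0\})$. As $\|\psi_+(\eta)\|=\|\eta\|$, it follows that $(E_0,p^0)\notin\cS(\Psi_\vphi)$.

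\emph{Step 2: the reverse inclusion.}
The set $\cS(\Psi_\vphi)$ is closed in $\RR\times\{p_3>0\}$, and $p_3$ can be varied without changing $(E,p_\pl)$. It therefore suffices to assume that $\vphi(\om_0)\neq0$ and $(E_0,p^0)\notin\cS(\Psi_\vphi)$, and to show that $(E_0,p_\pl^0)\notin\Sigma$.

Let $I$ and $U$ be as in (\ref{dark}). We first localize the frequency. For $\vartheta\in C_0^\infty(\RR)$,
\[
\Psi_{\vartheta\vphi}=\int\check\vartheta(t)\,\Psi_{\vphi_t}\,dt\ \approx\ \int\check\vartheta(t)\,e^{-itK}\Psi_\vphi\,dt .
\]
Moreover, $\psi_+(\eta)e^{-itK}=e^{-itK}\psi_+(e^{it\eps}\eta)$, and $e^{it\eps}$ does not change $\supp\hat\eta$. By the remark, (\ref{dark}) also holds with $\Psi=\Psi_{\vartheta\vphi}$.

Choose $\gamma$ with $\gamma=1$ near $\eps(p^0)$, and a disc $D$ around $p^0_\pl$, both with small support or radius. Then for every $\hat\zeta\in C_0^\infty(D)$ the pair $(\gamma,\zeta)$ is admissible, and the function $\hat\eta$ in (\ref{source}) is supported in $U$. Now shrink $I$ and choose an open interval $I'\ni\om_0$ such that
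\[
\vphi\neq0\text{ on }I',\qquad \inf I'>\sup I,\qquad \gamma=1\text{ near }\overline{I'}-\overline I .
\]
This is possible because $\om_0-E_0=\eps(p^0)>0$.

Let $\chi\in C_0^\infty(I)$ and $\vphi'\in C_0^\infty(I')$. Then $\vphi'=\vartheta\vphi$ for some $\vartheta\in C_0^\infty(\RR)$. The operator $a_-^*(f_{\vphi'})$ raises the energy by more than $\sup I$, so $\chi(K)a_-^*(f_{\vphi'})=0$. Therefore
\[
-i\,\cM(\vphi')=\chi(K)\,J\,\Psi_{\vphi'}=\chi(K)\,J_\gamma\,\Psi_{\vphi'}=\chi(K)\,\psi_+(\eta)\,\Psi_{\vphi'}\ \approx\ 0 .
\]
This is condition (a) of Lemma~\ref{lem-unique}. Hence $(E_0,p_\pl^0)\notin\Sigma$.
\end{proof}

Every point $(E,p_\pl)$ is kinematically accessible for a suitable $\vphi$. So (\ref{rigid}) determines $\Sigma$, and under Hypothesis~\ref{H2} the two settings give the same set.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm-1}:}
Identity (\ref{rigid}) is Lemma~\ref{lem-support} in setting (A). The vectors $\psi_+(\eta)\Psi_\vphi$ have energy in $[0,\om_++1]$. A partition of unity in $E$ therefore shows that the support of the measure $Q_{\cdot}(\Psi_\vphi)$ is the projection of $\cS(\Psi_\vphi)$ to the variable $p$. By (\ref{rigid}), this support consists of all $p$ with $p_3>0$ and
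\begin{equation}\label{kin}
\tfrac12p_3^2=\om-\big(E+\tfrac12p_\pl^2-\mu\big)\qquad\text{for some }\om\in\supp\vphi\text{ and }E\text{ with }(E,p_\pl)\in\Sigma .
\end{equation}
If $\Sigma\neq\emptyset$, the bracket attains its minimum $\Delta E$, since $\Sigma$ is closed and $E\geq0$. Thus the support is empty exactly if $\om_+\le\Delta E$. Otherwise the maximum of $\frac12p_3^2$ on it is $\om_+-\Delta E$. Finally, $\frac12p^2=\om+\mu-E\le\om_+-|\mu|$. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm-2}:}
We use setting (B). The operator $J(\zeta)$ depends only on the restriction of $\zeta$ to $\ell\ZZ^2$. This restriction does not change if $\hat\zeta$ is translated by a vector in $(2\pi/\ell)\ZZ^2$. Hence $\Sigma$ is periodic, and its projection $\Sigma_0$ to the variable $E$ is closed.

Let $\supp\chi$ be disjoint from $\Sigma_0$. Choose $\hat\zeta\in C_0^\infty(\RR^2)$ such that $\zeta(y)=1$ and $\zeta$ vanishes at all other lattice sites. Then $M(i\Lambda)\approx0$ for all $\Lambda$. Letting $\Lambda\to\infty$ in Lemma~\ref{lem-disp}~(iii), we obtain
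\[
g\,\beta(y)\,\chi(K)J_y\,\Om\ \approx\ 0 .
\]
Thus $\supp\sigma_y\subseteq\Sigma_0$, which proves (i).

Suppose that the emitting area is a finite set $Y$. The exponentials $e^{ip_\pl\cdot y'}$, $y'\in Y$, are linearly independent on every disc $D$. Hence the restrictions $\zeta|_Y$ with $\hat\zeta\in C_0^\infty(D)$ exhaust $\CC^Y$. The condition that defines $\Sigma$ then does not depend on $D$, and $\Sigma=\Sigma_0\times\RR^2$. By (\ref{kin}), $T_{max}=T_{stop}$ and $\Delta E=\min\Sigma_0+|\mu|$. If the solid is metallic at $y$, then $\min\Sigma_0=0$. This proves (ii).

In case (iii), part (i) gives a point $(0,p_\pl)\in\Sigma$ with $p_\pl\in[-\pi/\ell,\pi/\ell]^2$, so that $\frac12p_\pl^2\le\pi^2/\ell^2$. If $\om_+>|\mu|+\pi^2/\ell^2$, then (\ref{kin}) has a solution $p_3>0$ with $\om=\om_+$ and $E=0$. For this solution $\frac12p^2=\om_+-|\mu|$. \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor}:}
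Suppose that the claim fails. For $q=1/n$, choose a sample and a vector $\Om_n$ that violate it. These form a solid obeying Hypothesis~\ref{H2}, because nothing is assumed about the relation between different samples. For this solid $\sigma_y([0,E_1])\geq m$, while $Q_\cT(\Psi_\vphi)=0$ for $\cT=\{p_3>0,\ \frac12p^2>\om_+-|\mu|-2E_1\}$. But Theorem~\ref{thm-2}~(ii) gives $\Delta E\le|\mu|+E_1$, and so $T_{max}\geq\om_+-|\mu|-E_1$. This is a contradiction. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm-3}:}
The vectors $\Psi^{(N)}=(N!)^{-1/2}a_-^*(f)^N\Om$ are normalized and have energy at most $N\om_++1/n$. Each $\psi_+(\eta)$ lowers the energy by at least $|\mu|$. Hence $\Psi^{(N)}$ is annihilated by every product of more than $(N\om_++1/n)/|\mu|$ such operators. For a finite orthonormal family $(\eta_j)$, this number therefore bounds the expectation of $\sum_j\psi_+^*(\eta_j)\psi_+(\eta_j)$. It follows that
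\[
Q_\cT(\Psi^{(N)})\ \le\ N\om_+/|\mu| .
\]
For the same reason, $Q_\cT(\Psi^{(N')})=0$ for all $N'\le N$ if $\frac12p^2>N\om_+-|\mu|$ on $\cT$. By Theorem~\ref{thm-1}, $Q_\cT(\Psi^{(1)})=0$ if $\frac12p_3^2>\om_+-\Delta E$ on $\cT$.

Now $\Psi_\vphi^\lambda=e^{-\lambda^2/2}\sum_N\lambda^N(N!)^{-1/2}\Psi^{(N)}$, and the series converges uniformly in $n$. For finite sums over $j$, the square root of the expression defining $Q_\cT$ is a continuous seminorm. The triangle inequality gives
\[
\big|Q_\cT(\Psi^\lambda_\vphi)^{1/2}-\lambda\,Q_\cT(\Psi_\vphi)^{1/2}\big|\ \le\ C\lambda^2 .
\]
It also gives $Q_\cT(\Psi^\lambda_\vphi)^{1/2}\le C_N\lambda^{N+1}$ whenever the terms up to order $N$ vanish. The three assertions follow. \qed

\section{Technical Estimates}\label{sec-III}

In this section we prove (\ref{cov})--(\ref{source}), (\ref{yf}), and (\ref{Rbound}). We use the following standard consequence of nonstationary phase. Let $\hat\eta\in C_0^\infty(\{\pm p_3>0\})$. Then $e^{-it\eps}\eta$ and all its derivatives decay faster than any power of $|t|+|x|$ in the region $\pm t\geq0$, $x_3\le\mathrm{const}$. The same is true of the waves (\ref{wave}) in the region $t\le0$, $x_3\le\mathrm{const}$.

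\begin{lemma}\label{lem-el}
The limits $\psi_\pm(\eta)$ in (\ref{asym}) exist in operator norm, uniformly in $n$. They obey the canonical anticommutation relations and (\ref{cov}). The operator $\psi_\pm(\eta)$ lowers the energy by amounts in $\eps(\supp\hat\eta)$.
\end{lemma}

\begin{proof}
Let $\phi(t)$ be continuous in $H^2$, continuously differentiable in $L^2$, and supported in $\{x_3\geq L+1\}$. By Hypothesis~\ref{H1}~(a),
\begin{equation}\label{heis}
\frac d{dt}\,\alpha_t\big(\psi(\phi(t))\big)=\alpha_t\big(\psi(\partial_t\phi+i\eps\phi)\big).
\end{equation}
Take $\phi(t)=\theta e^{-it\eps}\eta$, with $\theta$ as in setting (A). The right side then has norm $\|[\eps,\theta]e^{-it\eps}\eta\|$, which is integrable at $\pm\infty$ and independent of $n$. Also $\|\phi(t)-e^{-it\eps}\eta\|\to0$. This proves existence and the anticommutation relations.

A shift of $t$ gives (\ref{cov}). Hence $\psi_\pm(\eta)_\gamma=\psi_\pm(\gamma(\eps)\eta)$, which is the statement on the energy transfer.
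\end{proof}

\begin{lemma}\label{lem-source}
Identity (\ref{source}) holds in both settings.
\end{lemma}

\begin{proof}
\emph{Setting (A).} Put $h=\zeta\otimes w_0$ and $b(p)=\hat w_0(p_3)$. This function has no real zeros, because $e^{1-ip_3}\neq1$. By admissibility, $\gamma(\eps)h=\eta+\eta'$, where $\hat\eta$ and $\hat\eta'$ belong to $C_0^\infty(\{p_3>0\})$ and $C_0^\infty(\{p_3<0\})$, respectively. The function $\hat\eta$ has the form stated in (\ref{source}). Consider the retarded solution
\[
\phi_0(t)=\int_{-\infty}^te^{-i(t-s)\eps}\,\overline{\check\gamma(s)}\,h\,ds
=\frac1{2\pi i}\int\gamma(E)\,e^{-itE}(\eps-E-i0)^{-1}h\,dE
\]
of $\partial_t\phi+i\eps\phi=\overline{\check\gamma}\,h$. It is smooth in $t$ with values in $L^2$, so by the equation it is continuous in $H^2$.

At fixed $p_\pl$, the resolvent has the kernel $iq^{-1}e^{iq|x_3-x_3'|}$, where $q=(2E+2\mu-p_\pl^2)^{1/2}>0$. Below the support of $w_0$ we have $|x_3-x_3'|=x_3'-x_3$. The substitution $dE=q\,dq$ then shows that $\phi_0(t)=e^{-it\eps}\eta'$ there.

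Thus $\phi(t)=\phi_0(t)-e^{-it\eps}\eta'$ is supported in $\{x_3\geq L+1\}$ and solves the same equation. In $L^2$ it approaches $e^{-it\eps}\eta$ as $t\to+\infty$, and $-e^{-it\eps}\eta'$ as $t\to-\infty$. Integrating (\ref{heis}) over $\RR$ gives (\ref{source}).

\emph{Setting (B).} For $\hat\eta\in C_0^\infty(\{p_3>0\})$, let $\eta'$ be the reflection of $\eta$ in the plane $x_3=0$. Let $\phi(t)$ be the restriction of $e^{-it\eps}(\eta-\eta')$ to $\{x_3>0\}$. It solves the free equation with Dirichlet conditions, and it has the same asymptotics as the function $\phi$ above. By (\ref{tunnel}),
\[
\frac d{dt}\,\alpha_t\big(\psi(\phi(t))\big)=-i\sum_y\la\phi(t),w_y\ra\,\alpha_t(J_y),\qquad
\la\phi(t),w_y\ra=\int\overline{\hat\eta(p)}\,\tilde w(p)\,e^{it\eps(p)-ip_\pl\cdot y}\,d^3p .
\]
Choose $\hat\eta$ as in (\ref{source}), with $\overline{b(p)}=ip_3/\big(4\pi^2\tilde w(p)\big)$. Since $p_3\,d^3p=d\eps\,d^2p_\pl$, admissibility gives $\la\phi(t),w_y\ra=i\check\gamma(t)\overline{\zeta(y)}$. Integration over $t$ yields (\ref{source}).
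\end{proof}

For a single sample, all fields are bounded relative to $K^{1/2}$, but the constants may grow with $n$. The next lemma gives a bound that does not. Its only input is $K\geq0$.

\begin{lemma}\label{lem-Pi}
For every Schwartz field $v$,
\begin{equation}\label{form}
\big\|(K+1)^{-1/2}\,\Pi(v)\,(K+1)^{-1/2}\big\|\ \le\ 2\|v\|_2 .
\end{equation}
Moreover, (\ref{Rbound}) holds.
\end{lemma}

\begin{proof}
Let $v$ be real, with transverse part $v^\perp$. By Hypothesis~\ref{H1}~(b) with $u=0$,
\begin{equation}\label{shift}
0\ \le\ e^{-i\lambda A(v)}Ke^{i\lambda A(v)}\ =\ K+\lambda\,\Pi(v)+\tfrac12\lambda^2\|v^\perp\|_2^2
\end{equation}
as forms. The choice $\lambda=\pm1/\|v\|_2$ gives $\pm\Pi(v)\le\|v\|_2(K+1)$. Splitting a complex field into real and imaginary parts gives (\ref{form}).

Let $\Psi\in\operatorname{Ran}\one_{[0,E]}(K)$, and put $X(s)=\alpha_s(\Pi(P(s)))\Psi$. Differentiating $(K+1)^{-1}X(s)$, we find
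\[
X(s)=-i\frac d{ds}(K+1)^{-1}X(s)+(K+1)^{-1}\Big\{i\,\alpha_s(\Pi(\partial_sP))\Psi+\alpha_s(\Pi(P))(K+1)\Psi\Big\}.
\]
We integrate over $s\le t$ and apply (\ref{form}) to each term. Since $\|P(t)\|_2\le\int_{-\infty}^t\|\partial_sP\|_2\,ds$, this bounds $\|R\Psi\|$ as claimed. The second norm in (\ref{Rbound}) is obtained by replacing $P$ by $\overline P$ and taking adjoints.
\end{proof}

\begin{lemma}\label{lem-ph}
The limits $a_-^\#(f)$ in (\ref{asym}) exist strongly on $\cQ(K)$, and (\ref{yf}) holds in both settings. On vectors of bounded energy, $\alpha_t(\Phi_t)$ converges to $i\,a_-^*(f)$ uniformly in $n$. The operators $a_-^\#(f)$ obey the canonical commutation relations, commute with $\psi_-$, and satisfy (\ref{cov}), (\ref{vac}), and (\ref{abound}).
\end{lemma}

\begin{proof}
Let $u',v'$ be real Schwartz fields with $\operatorname{div}u'=0$ and $\supp u'\subseteq\supp\theta$. Write $\Phi=\Phi(u',v')$. In setting (A), the form $K-H_f$ is invariant under $e^{i\lambda\Phi}$. In setting (B), the same is true of $K-H_f-W$, and $W$ is bounded. We differentiate this invariance at $\lambda=0$ between vectors in the domain of $K$. By (\ref{ccr}), we obtain the weak commutator
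\begin{equation}\label{maxwell}
i[K,\Phi(u',v')]=A(\Delta u')-\Pi(v')-\sum_y(\rho*u_3')(y,0)\,j_y .
\end{equation}
By linearity this extends to complex fields. For fixed $n$, all fields are bounded from $\cQ(K)$ to $\cH$, because $\cQ(K)\subseteq\cQ(H_f)$.

The field $\tilde u$ in (\ref{trunc}) is divergence free and supported in $\supp\theta$, and $(\partial_t^2-\Delta)\tilde u=\partial_tP$. Hence the terms containing $A$ cancel when we differentiate $\alpha_t(\Phi_t)$, and (\ref{maxwell}) gives
\[
\frac d{dt}\,\alpha_t(\Phi_t)=\alpha_t\Big(\Pi(P(t))-\sum_y(\rho*u_3)(t;y,0)\,j_y\Big).
\]
In integrated form this holds on all of $\cQ(K)$.

As $t\to-\infty$, the fields $P$ and $\tilde u-u$ and their time derivatives tend to zero rapidly in the Schwartz topology. The sum $\sum_y|(\rho*u_3)(t;y,0)|$ also decays rapidly. Moreover, $\Phi(u(t),\partial_tu(t))=i\,a^*(e^{-it|k|}f)$. This proves the existence of $a_-^*(f)$ and (\ref{yf}). The uniformity in $n$ follows from (\ref{Rbound}). The same argument with $\overline u$ in place of $u$ gives $a_-(f)$.

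The commutation relations, including $[\psi_-(\eta),a_-^\#(f)]=0$, hold weakly at each finite time and pass to the limit. A shift of $t$ gives (\ref{cov}), and hence the energy transfer. In particular, $a_-^\#(f)$ and $\psi_-(\eta)$ preserve the space of vectors of bounded energy, and on this space the commutation relations are operator identities. Since $K\geq0$ and $\Om$ has energy at most $1/n$, we obtain (\ref{vac}).

Finally, let $N(E)=\|a_-(f)\one_{[0,E]}(K)\|$. Then $N(E)=0$ for $E<\om_-$. By the energy transfer and the commutation relations,
\[
N(E)^2\ \le\ \|a_-^*(f)\one_{[0,E-\om_-]}(K)\|^2\ \le\ \|f\|^2+N(E-\om_-)^2 .
\]
Iteration gives (\ref{abound}).
\end{proof}

\appendix

\section{Coulomb and Hubbard Systems}\label{app-A}

Let $\rho$ be as in Hypothesis~\ref{H2}~(c), and put $A_\rho=\rho*A$. In each example, a constant is to be subtracted so that the spectrum of the total Hamiltonian begins at zero.

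\medskip
\noindent\emph{Continuum matter.}
Let $\cH^m$ be the fermionic Fock space over $L^2(\RR^3)$. Let $V_n$ be the Coulomb potential of any finite set of nuclei. Let $\vartheta_n\in C_0^\infty(\{x_3<L-d\})$, $0\le\vartheta_n\le1$, be equal to one on a large neighborhood of the sample. For arbitrary real $g$, define as a quadratic form
\begin{equation}\label{PF}
K=\sum_i\Big\{\tfrac12\big(p_i-g\,\vartheta_n(x_i)A_\rho(x_i)\big)^2+\vartheta_n(x_i)V_n(x_i)-\mu\Big\}
+\sum_{i<j}\frac{\vartheta_n(x_i)\vartheta_n(x_j)}{|x_i-x_j|}+H_f .
\end{equation}
Write $N_\vartheta=\sum_i\vartheta_n(x_i)$. By the diamagnetic and Sobolev inequalities, the attraction is bounded by half the kinetic energy plus $C_nN_\vartheta$. The repulsion is at least $c_n(N_\vartheta^2-N_\vartheta)$, with $c_n>0$. Since $\mu<0$, the form (\ref{PF}) is closed and bounded below on the common form domain of its positive terms. This domain is contained in $\cQ(H_f)$.

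If $\eta$ is supported in $\{x_3>L\}$, then $\vartheta_n\eta=0$. Hence $\psi^\#(\eta)$ preserves the form domain and commutes with all terms except $d\Gamma(\eps)$. This gives Hypothesis~\ref{H1}~(a). If $u$ is supported in $\{x_3>L\}$, then $\vartheta_n\,(\rho*u)=0$. Hence translating $A$ by $u$ does not change $K-H_f$, which gives Hypothesis~\ref{H1}~(b). So Theorems~\ref{thm-1} and \ref{thm-3} apply to (\ref{PF}).

We may also confine the electrons in (\ref{PF}) to a bounded domain in $\{x_3<-3d\}$ by Dirichlet conditions, and drop $\vartheta_n$. The same argument shows that the resulting operator is an admissible $K^s$ in Hypothesis~\ref{H2}. For $c_y$ one takes a multiple of the annihilation operator of an orbital near the surface.

\medskip
\noindent\emph{Lattice matter.}
Let $\cH^s$ be the fermionic Fock space over a finite part of a lattice in $\{x_3<-3d\}$, with spin. Put
\begin{equation}\label{hubbard}
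K^s=\sum_{x,x',\sigma}t_{xx'}\,e^{ig\int_{x'}^xA_\rho\cdot dl}\,b^*_{x\sigma}b_{x'\sigma}
+U\sum_xn_{x\uparrow}n_{x\downarrow}-\mu\sum_{x,\sigma}n_{x\sigma}+H_f .
\end{equation}
Here $(t_{xx'})$ is hermitian with bounded entries and finite range, $U\in\RR$ is arbitrary, and the line integral runs along the straight segment. Then $K^s-H_f$ is bounded and involves the field only through $A$ in $\{x_3<-2d\}$. So Hypothesis~\ref{H2}~(a) holds. For $c_y$ we take $\tau b_{x\uparrow}$, where $\tau>0$ and $x$ is the top site below $y$. Any further interaction among the electrons may be added without affecting Hypothesis~\ref{H2}.

\section{Grounded Solids are Metallic}\label{app-B}

Assume Hypothesis~\ref{H2} and fix a site $y$. We say that the solid is \emph{grounded} if sample $n$ contains an ideal wire of length $n$. This means that there are fermion modes $d_1,\dots,d_n$ that anticommute with $J_y$ and $J_y^*$ and satisfy
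\begin{equation}\label{wire}
[K,d_i]=-\sum_kh_{ik}d_k-\delta_{i1}\,Y,\qquad h_{ik}=-\delta_{|i-k|,1}.
\end{equation}
The operator $Y$ is bounded uniformly in $n$. Equation (\ref{wire}) describes a half-filled chain attached to the solid by the term $d_1^*Y+Y^*d_1$.

For a uniformly bounded operator $X$ and nonreal $z$, define the Green function
\[
G_X(z):=\Lim\Big\{\big\la J_y\Om,(K-z)^{-1}X\Om\big\ra-\big\la X^*\Om,(K+z)^{-1}J_y^*\Om\big\ra\Big\}.
\]
The condition $G_Y\not\equiv0$ says that an electron can propagate between the wire and the site $y$.

\begin{theorem}\label{thm-B}
A grounded solid with $G_Y\not\equiv0$ is metallic at $y$. The condition $G_Y\not\equiv0$ holds if $Y=J_y$, $\{c_y,c_y^*\}=\tau^2>0$, and $\sup_n\|[K,c_y]\|<\infty$.
\end{theorem}

The second sentence covers the Hubbard model (\ref{hubbard}), for all $U$ and $g$, with a wire attached at the surface by the choice $B_y=d_1^*c_y$.

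\begin{proof}
Since $K\Om\approx0$, the definition of $G$ gives
\[
G_{[K,X]-zX}(z)=\Lim\la\Om,\{J_y^*,X\}\,\Om\ra .
\]
Take $X=\sum_i\big((h+z)^{-1}\big)_{i1}d_i$. Then the right side vanishes. By (\ref{wire}), $[K,X]-zX=-d_1-((h+z)^{-1})_{11}Y$. Passing to the limit in $n$, we obtain
\begin{equation}\label{dyson}
G_{d_1}(z)=-m(z)\,G_Y(z),\qquad m(z)=\frac1{2\pi}\int_{-2}^2\frac{\sqrt{4-E^2}}{E+z}\,dE .
\end{equation}

Suppose that $0\notin\supp\sigma_y$. Then $\one_{[0,E_1]}(K)J_y\Om\approx0$ for some $0<E_1<2$. Consequently every $G_X$ extends holomorphically across the interval $(0,E_1)$. The function $m$, however, jumps at each point of this interval. By (\ref{dyson}), $G_Y$ vanishes on $(0,E_1)$, and hence identically. This proves the first claim.

For the second claim, the bound on the commutator gives $\|Kc_y^\#\Om\|\le C$. By (\ref{shift}) and (\ref{form}), $e^{\pm igA_y}$ is bounded on $\cQ(K)$, uniformly in $n$. Hence $\|K^{1/2}J_y^\#\Om\|\le C$. It follows that, as $\Lambda\to\infty$,
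\[
\Lambda\,\rIm G_{J_y}(i\Lambda)\ \longrightarrow\ \Lim\big(\|J_y\Om\|^2+\|J_y^*\Om\|^2\big)=\tau^2 .
\]
So $G_{J_y}\not\equiv0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKZ} V.~Bach, F.~Klopp, and H.~Zenk. Mathematical analysis of the photoelectric effect. \emph{Adv. Theor. Math. Phys.} 5 (2001), 969--999.

\bibitem{Bardeen} J.~Bardeen. Tunnelling from a many-particle point of view. \emph{Phys. Rev. Lett.} 6 (1961), 57--59.

\bibitem{Caroli} C.~Caroli, D.~Lederer-Rozenblatt, B.~Roulet, and D.~Saint-James. Inelastic effects in photoemission: microscopic formulation and qualitative discussion. \emph{Phys. Rev. B} 8 (1973), 4552--4569.

\bibitem{CCJL} O.~Costin, R.~Costin, I.~Jauslin, and J.~L.~Lebowitz. Non-perturbative solution of the 1d Schr\"odinger equation describing photoemission from a Sommerfeld model metal by an oscillating field. \emph{Commun. Math. Phys.} 402 (2023), 2031--2078.

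\bibitem{DGK} W.~De Roeck, M.~Griesemer, and A.~Kupiainen. Asymptotic completeness for the massless spin-boson model. \emph{Adv. Math.} 268 (2015), 62--84.

\bibitem{Einstein} A.~Einstein. \"Uber einen die Erzeugung und Verwandlung des Lichtes betreffenden heuristischen Gesichtspunkt. \emph{Ann. Phys.} 17 (1905), 132--148.

\bibitem{FS} J.~Faupin and I.~M.~Sigal. On Rayleigh scattering in non-relativistic quantum electrodynamics. \emph{Commun. Math. Phys.} 328 (2014), 1199--1254.

\bibitem{Fowler} R.~H.~Fowler. The analysis of photoelectric sensitivity curves for clean metals at various temperatures. \emph{Phys. Rev.} 38 (1931), 45--56.

\bibitem{FGS1} J.~Fr\"ohlich, M.~Griesemer, and B.~Schlein. Asymptotic electromagnetic fields in models of quantum-mechanical matter interacting with the quantized radiation field. \emph{Adv. Math.} 164 (2001), 349--398.

\bibitem{FGS2} J.~Fr\"ohlich, M.~Griesemer, and B.~Schlein. Asymptotic completeness for Compton scattering. \emph{Commun. Math. Phys.} 252 (2004), 415--476.

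\bibitem{GGT} M.~Gell-Mann, M.~L.~Goldberger, and W.~E.~Thirring. Use of causality conditions in quantum theory. \emph{Phys. Rev.} 95 (1954), 1612--1627.

\bibitem{GJ} J.~Glimm and A.~Jaffe. The $\lambda\phi^4_2$ quantum field theory without cutoffs. IV. Perturbations of the Hamiltonian. \emph{J. Math. Phys.} 13 (1972), 1568--1584.

\bibitem{GZ} M.~Griesemer and H.~Zenk. On the atomic photoeffect in non-relativistic QED. \emph{Commun. Math. Phys.} 300 (2010), 615--639.

\bibitem{HK} R.~H\o egh-Krohn. Asymptotic fields in some models of quantum field theory. I. \emph{J. Math. Phys.} 9 (1968), 2075--2080.

\bibitem{Hormander} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 2nd edition, 1990.

\bibitem{LSZ} H.~Lehmann, K.~Symanzik, and W.~Zimmermann. On the formulation of quantized field theories II. \emph{Nuovo Cimento} 6 (1957), 319--333.

\bibitem{Lenard} P.~Lenard. \"Uber die lichtelektrische Wirkung. \emph{Ann. Phys.} 8 (1902), 149--198.

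\bibitem{Mahan} G.~D.~Mahan. Theory of photoemission in simple metals. \emph{Phys. Rev. B} 2 (1970), 4334--4350.

\bibitem{Millikan} R.~A.~Millikan. A direct photoelectric determination of Planck's ``$h$''. \emph{Phys. Rev.} 7 (1916), 355--388.

\bibitem{SZ} J.~Sj\"ostrand and M.~Zworski. Complex scaling and the distribution of scattering poles. \emph{J. Amer. Math. Soc.} 4 (1991), 729--769.

\bibitem{Skibsted} E.~Skibsted. Finite energy subspace for time-periodic Schr\"odinger operators. arXiv:2602.05719 (2026).

\bibitem{Zenk} H.~Zenk. Ionization by quantized electromagnetic fields: the photoelectric effect. \emph{Rev. Math. Phys.} 20 (2008), 367--406.

\end{thebibliography}

\end{document}
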